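# Reduced trees of weakly subcritical multitype branching processes in random environment and the Sibuya law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the genealogy of a weakly subcritical multitype branching process in an i.i.d. random environment, conditioned to survive until generation $n$. For one type and linear fractional offspring laws, Fleischmann and Vatutin (1999) showed that the most recent common ancestor of the survivors lives either close to the root or close to generation $n$. We prove this for any finite number of types and general offspring laws, under assumptions on the mean matrices alone. In fact, the reduced tree does not branch away from its two ends.

In the non-arithmetic case, we show that the number of ancestral lines joining the two ends converges to the Sibuya law, with generating function $1-(1-u)^\beta$. Here $\beta\in(0,1)$ minimises the moment Lyapunov exponent of the mean matrices. In particular, the common ancestor is recent with limiting probability exactly $\beta$. The limit is unchanged by type-dependent Bernoulli sampling, and by revealing the environment outside an arbitrarily slowly growing window.

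## 1. Introduction and main results

Branching processes in random environment (BPREs) describe populations whose reproduction law is drawn afresh in every generation; see [12] for the general theory. In a constant subcritical environment, a population conditioned to survive has a common ancestor a bounded number of generations ago [7]. In a random environment, subcritical processes fall into strong, intermediate and weak regimes. In the weak regime, survival is caused by an unusually favourable environment, and several old families may survive together.

Fleischmann and Vatutin [9] described the resulting genealogy for one type and linear fractional offspring laws, whose generating functions can be iterated explicitly. To our knowledge, the problem has remained open for general offspring laws, even with one type.

Fix $d\ge1$ and write $[d]=\{1,\dots,d\}$. An *offspring law* is a $d$-tuple of probability measures on $\mathbb Z_+^d$ with finite means. The *environment* is an i.i.d. sequence $\xi=(\xi_k)_{k\ge1}$ of offspring laws. Given $\xi$, individuals reproduce independently, and a type-$a$ individual of generation $k-1$ has an offspring vector with law $\xi_{k,a}$. We start from one individual of type $r\in[d]$. Let $\mathbf Z_n\in\mathbb Z_+^d$ be the vector of type counts in generation $n$, and let $N_n$ be the sum of its entries.

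Let $M_k$ be the mean matrix of $\xi_k$, and put $M_{i,j}=M_{i+1}\cdots M_j$, with $M_{i,i}$ the identity. We write $|\cdot|$ for the maximum norm on $\mathbb R^d$ and $\|\cdot\|$ for the associated operator norm. Inequalities between vectors or matrices are entrywise, and a matrix is *positive* if all its entries are. For $\theta>0$, set
$$
z_n(\theta)=\mathbb E\|M_{0,n}\|^\theta,\qquad \Lambda(\theta)=\lim_{n\to\infty}\frac1n\log z_n(\theta).
$$
The limit exists by submultiplicativity whenever $z_1(\theta)<\infty$. Our assumptions are the following.

**(H1)** For some $n_0\ge1$, the matrix $M_{0,n_0}$ is positive with positive probability.

**(H2)** There are $0<\beta<\beta_1\le1$ such that $z_1(\beta_1)<\infty$ and $\Lambda(\theta)>\Lambda(\beta)$ for all $\theta\in(0,\beta_1]\setminus\{\beta\}$.

Condition (H2) expresses weak subcriticality. When $d=1$ and $M_1>0$ almost surely, both assumptions follow from the usual condition $\mathbb E\log M_1<0<\mathbb E[M_1\log M_1]<\infty$. We impose no variance or $x\log x$ condition on the offspring laws, and no bound on the ratios of the entries of $M_1$.

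Let $\mathcal S_n$ be the set of positive matrices in the support of the law of $M_{0,n}$, and let $\rho$ denote the spectral radius. Define $\Gamma$ as the closed subgroup of $\mathbb R$ generated by
$$
\{\log\rho(B)-\log\rho(A):\ A,B\in\mathcal S_n,\ n\ge1\}.
$$
We call the environment *non-arithmetic* if $\Gamma=\mathbb R$. For $d=1$, this means that the finite values of $\log M_1$ are not confined to a set $a+h\mathbb Z$.

Next we introduce the genealogy. Fix $\mathbf s\in[0,1]^d\setminus\{\mathbf 0\}$, and sample each type-$a$ individual of generation $n$ independently with probability $s_a$. The choice $\mathbf s=\mathbf 1$ gives the whole generation. Let $S_n$ be the event that the sample is non-empty. It has positive probability for $n\ge n_0$, and we write $\mathbb P_n=\mathbb P(\,\cdot\mid S_n)$, with expectation $\mathbb E_n$. The *reduced process* is
$$
R_{m,n}=\#\{\text{ancestors of the sample in generation }m\},\qquad 0\le m\le n.
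$$
It is non-decreasing in $m$. On $S_n$, the most recent common ancestor of the sample lives in generation $\tau_n=\max\{m:R_{m,n}=1\}$.

Our first result locates the branching events. It does not require non-arithmeticity.

**Theorem 1.** *Suppose that (H1) and (H2) hold. Then*
$$
\lim_{K\to\infty}\ \sup_{n\ge2K}\mathbb P_n\big(R_{K,n}\ne R_{n-K,n}\big)=0. \tag{1}
$$
*Moreover, $\Gamma\neq\{0\}$. For every positive $x\in\Gamma$, as $K\to\infty$ and uniformly in $n\ge2K$,*
$$
\frac{e^{\beta x}-1}{e^x-1}-o(1)\ \le\ \mathbb P_n(\tau_n\ge n-K)\ \le\ \frac{1-e^{-\beta x}}{1-e^{-x}}+o(1). \tag{2}
$$

Both constants in (2) lie in $(0,1)$. Thus $\tau_n$ is close to $0$ or to $n$, and each alternative has probability bounded away from zero.

To state the second result, recall the Sibuya law [16] on $\{1,2,\dots\}$, given by
$$
\sigma_k=\frac{\beta(1-\beta)(2-\beta)\cdots(k-1-\beta)}{k!},\qquad \sum_{k\ge1}\sigma_ku^k=1-(1-u)^\beta .
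$$
For $i\le j$, let $\mathcal G_{i,j}$ be the $\sigma$-field generated by the typed family tree up to generation $i$ and by all the $\xi_k$ with $k\notin(i,j]$.

**Theorem 2.** *Suppose that (H1) and (H2) hold and that the environment is non-arithmetic. Let $0\le m\le n$ and $0\le i\le j\le n$. As $\min(m,\,n-m,\,j-i)\to\infty$,*
$$
\mathbb E_n\Big[\sum_{k\ge1}\big|\mathbb P_n(R_{m,n}=k\mid\mathcal G_{i,j})-\sigma_k\big|\Big]\longrightarrow0. \tag{3}
$$
*In particular, $R_{m,n}$ converges in law to the Sibuya distribution as $\min(m,n-m)\to\infty$. As $K\to\infty$, uniformly in $n\ge2K$,*
$$
\mathbb P_n(\tau_n\ge n-K)\to\beta,\qquad \mathbb P_n(\tau_n<K)\to1-\beta .
$$

The limit depends on the model only through $\beta$. The window $(i,j]$ may lie anywhere and grow arbitrarily slowly. It cannot be removed, since in the single-type linear fractional case $R_{m,n}$ is geometric given $S_n$ and the entire environment.

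For $d=1$ and $\mathbf s=1$, we can make the picture more explicit. Apply (3) to the windows $(m,n]$ and $(0,m]$ and use the branching property. When $m$ and $n-m$ are large:

1. The ancestors in generation $m$ form a uniformly chosen subset of that generation. Its size is asymptotically Sibuya and independent of the tree up to generation $m$.
2. Their lines do not split until shortly before generation $n$.
3. Given their number and the environment, their families are i.i.d. The number of families is asymptotically independent of the environment after generation $m$.

We also obtain information on samples of fixed size and on the conditioned population size.

**Corollary 1.** *Suppose that (H1) and (H2) hold, and take $\mathbf s=\mathbf 1$.*

*(i) For each $k$, we have $\liminf_n\mathbb P_n(N_n\ge k)>0$. Conditionally on $N_n\ge k$, choose $k$ individuals of generation $n$ by any rule. The probability that their genealogy splits in a generation in $[K,n-K)$ tends to zero as $n\to\infty$ and then $K\to\infty$.*

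*(ii) We have $\sup_n\mathbb E_n[N_n^\theta]<\infty$ for $0<\theta<\beta$, whereas $\mathbb E_n[N_n^\beta]\to\infty$.*

We do not identify limit laws for the two end pieces of the tree, and we do not treat the strong and intermediate regimes.

Let us describe the method. If each line in generation $m$ is kept with probability $t$, then some line remains with probability $\mathbb E_n[1-(1-t)^{R_{m,n}}]$. We must show that this is close to $t^\beta$. The same thinning can be produced by the environment, by replacing one block of generations with another whose mean matrix is about $t$ times as large.

If the environment is biased by the $\beta$-th power of the norm of its mean matrix, the relative frequency of these two blocks is multiplied by about $t^\beta$. We show that the conditioned environment has the same frequencies in every long window. Exchanging the blocks under the original measure then identifies the effect of thinning. No exact asymptotics for the survival probability are needed.

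Section 2 introduces the biased measure and compares it with the conditioned environment. Section 3 carries out the exchange and proves the main results.

### 1.1. Related literature

Reduced trees in a constant environment were studied by Fleischmann and Prehn [7] and by Fleischmann and Siegmund-Schultze [8]. For critical BPREs, Borovkov and Vatutin [4] treated linear fractional laws and Vatutin [17] treated general laws. The work closest to ours is [9], which covers all three subcritical regimes in the single-type linear fractional case and discovered the two possible locations of the common ancestor. See [5, Section 6] for a survey.

Bansaye and Böinghoff [3] found a similar dichotomy for linear fractional supercritical processes conditioned on a small positive value. Bansaye [2] studied how many of several initial individuals leave surviving descendants.

For one type, the survival probability and the conditioned population size in the weak regime were determined in [10] and [1]. The boundedness statement in Corollary 1(ii) appears in [1] for $d=1$, under a condition on truncated second moments. That paper also allows certain environments with no moment beyond order $\beta$, which (H2) excludes. For several types, Peigné and Pham [15] studied the order of the survival probability.

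Our exchange of blocks is modelled on Kesten's pattern argument for self-avoiding walks [13]. The use of exponential estimates against a subexponential normalisation follows the ratio limit argument of Kingman and Orey [14]. Lemma 2 below is a version of the differentiability of the pressure proved by Heurteaux [11] and by Feng and Lau [6]. We prove it under our assumptions.

## 2. Survival maps and changes of measure

From now on, (H1) and (H2) are in force. Positive constants $c,C$ may change from line to line. For non-negative quantities, $X=e^{\pm\delta}Y$ means $e^{-\delta}Y\le X\le e^\delta Y$. We use the multi-index notation $\mathbf w^{\mathbf z}=\prod_aw_a^{z_a}$.

### 2.1. Survival maps

For $\mathbf w\in\mathbb R_+^d$, define
$$
F_k(\mathbf w)_a=\sum_{\mathbf z}\xi_{k,a}(\mathbf z)\big[1-(\mathbf 1-\mathbf w\wedge\mathbf 1)^{\mathbf z}\big],\qquad F_{i,j}=F_{i+1}\circ\cdots\circ F_j,
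$$
with $F_{i,i}(\mathbf w)=\mathbf w\wedge\mathbf 1$. By the branching property,
$$
\mathbb E\big[(\mathbf 1-\mathbf w\wedge\mathbf 1)^{\mathbf Z_j}\,\big|\,\mathcal G_{i,i}\big]=(\mathbf 1-F_{i,j}(\mathbf w))^{\mathbf Z_i}. \tag{4}
$$

The function $t\mapsto1-(\mathbf 1-t\mathbf w\wedge\mathbf 1)^{\mathbf z}$ vanishes at zero and is non-decreasing. It is also concave, because a product of non-negative, non-increasing convex functions is convex. It follows that $F_{i,j}$ is non-decreasing and
$$
F_{i,j}(\mathbf w)\le M_{i,j}\mathbf w,\qquad (t\wedge1)F_{i,j}(\mathbf w)\le F_{i,j}(t\mathbf w)\le(t\vee1)F_{i,j}(\mathbf w). \tag{5}
$$

A *block* $u$ is a finite sequence of offspring laws. We write $F_u$ and $M_u$ for its composed map and its product of mean matrices. Call $u$ *$(\delta,\varepsilon)$-linear* if
$$
F_u(\mathbf w)\ge e^{-\delta}M_u\mathbf w\quad\text{whenever }|\mathbf w|\le\varepsilon .
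$$
For fixed $\delta>0$, every block is $(\delta,\varepsilon)$-linear once $\varepsilon$ is small enough. Indeed, for $|\mathbf w|\le\varepsilon<1$,
$$
1-(\mathbf 1-\mathbf w)^{\mathbf z}\ge(\mathbf z\cdot\mathbf w)(1-\varepsilon)^{\mathbf z\cdot\mathbf 1}.
$$
Averaging over the population at the end of the block gives $F_u(\mathbf w)\ge M_u^{(\varepsilon)}\mathbf w$, where $M_u^{(\varepsilon)}\uparrow M_u$ entrywise as $\varepsilon\downarrow0$.

By this observation and (H1), there is $\kappa\in(0,1)$ such that, with probability at least $\kappa$, a block $u$ of length $n_0$ satisfies
$$
F_u(\mathbf w)\ge\kappa(|\mathbf w|\wedge1)\mathbf 1\quad\text{for all }\mathbf w. \tag{6}
$$
We call such blocks *mixing*.

Let $\iota(G)$ be the smallest entry of a matrix $G$. By (5) and (6), a mixing block has $\iota(M_u)\ge\kappa$. For non-negative matrices,
$$
\|AGB\|\ge\iota(G)\|A\|\|B\|,\qquad \iota(GAG')\ge\iota(G)\iota(G')\|A\|. \tag{7}
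$$

**Lemma 1.** *The function $\Lambda$ is finite and convex on $(0,\beta_1]$. There is $C_0\ge1$ such that*
$$
e^{n\Lambda(\theta)}\le z_n(\theta)\le C_0e^{n\Lambda(\theta)},\qquad n\ge0,\ \theta\in(0,\beta_1].
$$

*Proof.* Submultiplicativity gives the lower bound, and also $\Lambda(\theta)\le\log(1+z_1(\beta_1))$. Alternating blocks of length $n$ with mixing blocks and using (7), we obtain $z_{k(n+n_0)}(\theta)\ge(\kappa^2z_n(\theta))^k$. Hence $\kappa^2z_n(\theta)\le e^{(n+n_0)\Lambda(\theta)}$. This gives the upper bound and, with $n=0$, shows that $\Lambda>-\infty$. Convexity follows from Hölder's inequality. $\square$

### 2.2. The biased measure

Put $\gamma=e^{\Lambda(\beta)}$ and $Y_n=\log\|M_{0,n}\|$. Define a probability measure on blocks of length $n$ by
$$
\mathbb Q_n(E)=\frac{\mathbb E\big[\|M_{0,n}\|^\beta;E\big]}{z_n(\beta)} .
$$

We shall use two properties of this measure. First, if $(0,n]$ is divided into $k$ intervals of lengths $n_1,\dots,n_k$, then submultiplicativity and Lemma 1 give
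$$
\mathbb Q_n\le C_0^k\,\mathbb Q_{n_1}\otimes\cdots\otimes\mathbb Q_{n_k}. \tag{8}
$$

Second, let $I=(i,i+L]\subset(0,n]$, and let $\xi_I$ be the corresponding block. Given the environment outside $I$, this block has density proportional to $\|AM_{i,i+L}B\|^\beta$, where $A=M_{0,i}$ and $B=M_{i+L,n}$. The normalising constant is at most $\|A\|^\beta\|B\|^\beta z_L(\beta)$. Therefore, by (7),
$$
\mathbb Q_n(\xi_I\in E\mid\xi_k,\ k\notin I)\ge\frac{\mathbb E[\iota(M_{0,L})^\beta;E]}{z_L(\beta)}. \tag{9}
$$

**Lemma 2.** *For every $\eta>0$, we have $\mathbb Q_n(|Y_n|>\eta n)\to0$.*

*Proof.* Let $\lambda_-\le0\le\lambda_+$ be the one-sided derivatives of $\Lambda$ at $\beta$. For fixed real $t$ and large $n$, Lemma 1 shows that $\mathbb Q_n[e^{tY_n/n}]$ is within a factor $C_0$ of $\exp\{n(\Lambda(\beta+t/n)-\Lambda(\beta))\}$. Thus the laws of $Y_n/n$ are tight. By uniform integrability, every subsequential limit $\nu$ satisfies
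$$
C_0^{-1}\le\int e^{\pm t(y-\lambda_\pm)}\,\nu(\mathrm dy)\le C_0,\qquad t>0 .
$$
Letting $t\to\infty$, we see that $\nu$ is supported on $[\lambda_-,\lambda_+]$ and gives mass at least $C_0^{-1}$ to each endpoint. It remains to show that $\lambda_-=\lambda_+$.

Suppose otherwise, and let $\lambda$ be their midpoint. Fix $k$ and put $n'=k(n+2n_0)$. Divide $(0,n']$ into $k$ intervals, each consisting of a *core* of length $n$ between two *margins* of length $n_0$. Call a core *low* if the logarithm of the norm of its matrix is less than $\lambda n$.

Apply (9) to the event that both margins are mixing and the core is low. Given the other $k-1$ intervals, a core is then low with $\mathbb Q_{n'}$-probability at least
$$
\frac{\kappa^4\,\mathbb Q_n(Y_n<\lambda n)}{z_{2n_0}(\beta)}\ge c
$$
for large $n$, where $c>0$ does not depend on $k$. Hence the probability that no core is low is at most $(1-c)^k$.

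By (8), the law of each core is bounded by $C_0^3\mathbb Q_n$, and that of each margin by $C_0^3\mathbb Q_{n_0}$. Thus, in probability, each core has log-norm at most $\lambda_+n+o(n)$ and each margin has log-norm at most $o(n)$. If some core is low, submultiplicativity gives $Y_{n'}/n'\le\lambda_+-(\lambda_+-\lambda)/k+o(1)$. Consequently,
$$
\limsup_{n\to\infty}\mathbb Q_{n'}\Big(\frac{Y_{n'}}{n'}>\lambda_+-\frac{\lambda_+-\lambda}{2k}\Big)\le(1-c)^k .
$$
For large $k$, this contradicts the lower bound $C_0^{-1}$ on the limiting mass at $\lambda_+$. $\square$

### 2.3. Comparison with the conditioned environment

Let $a_n=\mathbb P(N_n>0)=\mathbb E[F_{0,n}(\mathbf 1)_r]$. This sequence is non-increasing, and it is positive by (6). For $0\le m\le n$ and $t\ge0$, set
$$
b_{m,n}(t)=\mathbb E\Big[F_{0,m}\big(t\,|F_{m,n}(\mathbf 1)|\,\mathbf 1\big)_r\Big].
$$
Inserting a mixing block after generation $m$ gives $a_{n+n_0}\ge\kappa^2b_{m,n}(1)$. Together with (5), this yields
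$$
(t\wedge1)\,a_n\le b_{m,n}(t)\le\kappa^{-2}(t\vee1)\,a_n. \tag{10}
$$
Similarly, requiring the last $n_0$ generations to form a mixing block gives
$$
\kappa^2|\mathbf s|\,a_n\le\mathbb P(S_n)\le a_n,\qquad n\ge n_0. \tag{11}
$$

The next lemma imitates multiplication by a scalar by inserting extra generations. Put $c_0=1-\log\kappa$.

**Lemma 3.** *Let $\ell\ge1$ and $x\in\mathbb R$ satisfy $\mathbb P(Y_\ell\ge x)>0$. There is $c=c(\ell,x)>0$ such that, for all $j\ge0$ and $m\le n$,*
$$
a_{n+j(\ell+n_0)}\ge c\,\Big(\frac\kappa2\,\mathbb P(Y_\ell\ge x)\Big)^j\,b_{m,n}\big(e^{j(x-c_0)}\big).
$$

*Proof.* Choose $\varepsilon$ so that, with probability at least $\mathbb P(Y_\ell\ge x)/2$, a block of length $\ell$ is $(1,\varepsilon)$-linear and has log-norm at least $x$. Precede such a block by a mixing block. The resulting block $u$ satisfies
$$
F_u(w\mathbf 1)\ge(e^yw\wedge\varepsilon_1)\mathbf 1,\qquad w\ge0,
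$$
where $y=x-c_0$ and $\varepsilon_1=\kappa(e^{x-1}\varepsilon\wedge1)$. For either sign of $y$ and for $w\le1$, the $j$-th iterate of $w\mapsto e^yw\wedge\varepsilon_1$ is at least $\varepsilon_1(e^{jy}w\wedge1)$.

Now take $j$ such blocks, followed by one more mixing block. This configuration has probability at least $\kappa(\kappa\mathbb P(Y_\ell\ge x)/2)^j$. Its map sends each $\mathbf w\in[0,1]^d$ to a vector at least $\kappa\varepsilon_1(e^{jy}|\mathbf w|\wedge1)\mathbf 1$.

Insert this configuration after generation $m$. Independence and (5) give the stated lower bound for $a_{n+j(\ell+n_0)+n_0}$, with $c=\kappa^2\varepsilon_1$. The lemma follows because $(a_n)$ is non-increasing. $\square$

**Lemma 4.** *For every $\eta>0$, there is $C$ such that*
$$
C^{-1}e^{-\eta L}\le\frac{a_{n+L}}{\gamma^La_n}\le Ce^{\eta L},\qquad n,L\ge0 .
$$

*Proof.* It suffices to prove the bounds with $3\eta$ in place of $\eta$.

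By Lemmas 1 and 2, $\mathbb P(|Y_\ell|\le\eta\ell)\ge\frac12\gamma^\ell e^{-\eta\ell}$ for large $\ell$. Lemma 3 with $x=-\eta\ell$, combined with (10), gives
$$
a_{n+j(\ell+n_0)}\ge c\Big(\frac\kappa4\gamma^\ell e^{-2\eta\ell-c_0}\Big)^ja_n\ge c\,(\gamma e^{-3\eta})^{j(\ell+n_0)}a_n
$$
when $\ell$ is large enough. Monotonicity of $(a_n)$ gives the lower bound for all $L$.

For the upper bound, note that $F_{0,n}(\mathbf 1)_r\le\|M_{0,n}\|\wedge1\le\|M_{0,n}\|^\beta$. The lower bound just proved shows that $a_n\ge\gamma^ne^{-o(n)}$. Hence, uniformly over events $E$ determined by $\xi_1,\dots,\xi_n$,
$$
\mathbb P(E\mid N_n>0)\le\frac{z_n(\beta)}{a_n}\mathbb Q_n(E)\le e^{o(n)}\mathbb Q_n(E). \tag{12}
$$

Fix a large $L$, and call a block of length $L$ *flat* if its log-norm lies in $[-\eta L,\eta L]$. Divide $(0,n+L]$ into $k=\lfloor n/L\rfloor+1$ blocks of length $L$ and a remainder. By (8), the $\mathbb Q_{n+L}$-probability that at least half of these blocks are not flat is at most
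$$
C_0\big(2C_0\,\mathbb Q_L(|Y_L|>\eta L)^{1/2}\big)^k\le C_0e^{-k},
$$
provided $L$ is large enough, by Lemma 2.

By (12), for all large $n$ some block $(m,m+L]$ is therefore flat with probability at least $1/4$, conditionally on $N_{n+L}>0$. Using (5), independence, Markov's inequality and (10), we get
$$
\tfrac14a_{n+L}\le\mathbb P(Y_L\ge-\eta L)\,b_{m,n}(e^{\eta L})\le C_0\kappa^{-2}\gamma^Le^{2\eta L}a_n .
$$
Thus, for one sufficiently large $L$, we have $a_{n+L}\le(\gamma e^{3\eta})^La_n$ for all large $n$. Iterate this inequality and use monotonicity. The finitely many remaining values of $n$ are absorbed into the constant. $\square$

We can now improve (10) to a bound with almost the exponent $\beta$.

**Lemma 5.** *For every sufficiently small $\eta>0$, there is $C$ such that*
$$
b_{m,n}(t)\le Ca_n\big(t^{\beta-\eta}+t^{\beta+\eta}\big),\qquad 0\le m\le n,\ t\ge0 .
$$

*Proof.* Fix a sign $\omega\in\{-1,1\}$ and $x_1>0$. We claim that there are $\ell$ and $x$ with $\omega x\ge x_1$ such that
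$$
\mathbb P(Y_\ell\ge x)\ge\gamma^\ell e^{-\beta x-\eta|x|/3}. \tag{13}
$$
Suppose not. Put $\theta=\beta+\omega\eta/6$ and write
$$
z_\ell(\theta)=\theta\int_{\mathbb R}e^{\theta x}\,\mathbb P(Y_\ell\ge x)\,\mathrm dx .
$$
The region $\omega x\ge x_1$ contributes at most $C\gamma^\ell$. On its complement $e^{\theta x}\le e^{\eta x_1/6}e^{\beta x}$, so the contribution is at most $Cz_\ell(\beta)$. Hence $\Lambda(\theta)\le\Lambda(\beta)$, contrary to (H2). This proves the claim.

Take $x_1$ so large that $y=x-c_0$ has sign $\omega$ and that (13) implies
$$
\tfrac\kappa2\,\mathbb P(Y_\ell\ge x)\ge\gamma^{\ell+n_0}e^{-\beta y-\eta|y|/2}.
$$
Apply Lemma 3, and then Lemma 4 with parameter $\eta|y|/(2(\ell+n_0))$. For every $j\ge0$,
$$
b_{m,n}(e^{jy})\le Ce^{j(\beta y+\eta|y|/2)}\,\frac{a_{n+j(\ell+n_0)}}{\gamma^{j(\ell+n_0)}}\le Ce^{j(\beta y+\eta|y|)}a_n .
$$
Since $b_{m,n}$ is non-decreasing, the two choices of $\omega$ cover $t\ge1$ and $0<t\le1$. Finally, $b_{m,n}(0)=0$. $\square$

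The following comparison is the main result of this section. Unlike the error in (12), its error depends only on the length of the window.

**Proposition 1.** *For every $\eta>0$, there is $C$ with the following property. For every $n\ge n_0$, every interval $I\subset(0,n]$ of length $\ell$, and every measurable set $E$ of blocks of length $\ell$,*
$$
\mathbb P_n(\xi_I\in E)\le Ce^{\eta\ell}\,\mathbb Q_\ell(E)^{1/2}.
$$

*Proof.* Write $I=(i,i+\ell]$, and let $\zeta>0$ be small. By (5), independence, Lemma 5 and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
\mathbb P(N_n>0,\ \xi_I\in E)&\le\mathbb E\big[b_{i,n-\ell}(\|M_{0,\ell}\|);E\big]\\
&\le Ca_{n-\ell}\sum_\pm\mathbb E\big[\|M_{0,\ell}\|^{\beta\pm\zeta};E\big]\\
&\le Ca_{n-\ell}\sum_\pm\big(z_\ell(\beta\pm2\zeta)\,z_\ell(\beta)\,\mathbb Q_\ell(E)\big)^{1/2}.
\end{aligned}
$$
By Lemma 1 and the continuity of $\Lambda$ at $\beta$, the last line is at most $Ca_{n-\ell}\gamma^\ell e^{\eta\ell/2}\mathbb Q_\ell(E)^{1/2}$ if $\zeta$ is small enough. Lemma 4 and (11) complete the proof. $\square$

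## 3. Proof of the main results

### 3.1. Blocks with proportional mean matrices

We first construct the blocks that will be exchanged.

**Lemma 6.**

*(i) For every $\varepsilon>0$, there is $L$ such that, with positive probability, $M_{0,L}$ is positive and has norm at most $\varepsilon$.*

*(ii) The group $\Gamma$ is not $\{0\}$.*

*(iii) If $\log t\in\Gamma$ and $\delta>0$, there are $L$ and $A,B\in\mathcal S_L$ such that $B=e^{\pm\delta}tA$.*

*Proof.* Suppose that, for some $\varepsilon'>0$, the norm $\|M_{0,\ell}\|$ almost surely avoids $(0,\varepsilon')$ for every $\ell$. Then $z_\ell(\theta)\le Cz_\ell(\beta)$ for $\theta<\beta$, contrary to (H2). Hence arbitrarily small non-zero norms occur with positive probability. Placing such a block between two mixing blocks of bounded norm proves (i), by (7).

The same argument with $\theta>\beta$ shows that arbitrarily large norms occur. By (7), there is therefore $B\in\mathcal S_{L'}$ with $\iota(B)>1$, so that $\rho(B)>1$. By (i), there is $A\in\mathcal S_L$ with $\rho(A)<1$. Since $\mathcal S_k\mathcal S_l\subset\mathcal S_{k+l}$, both $A^{L'}$ and $B^L$ belong to $\mathcal S_{LL'}$. Their spectral radii differ, which proves (ii).

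For (iii), consider the set of values $\log t$ for which the conclusion holds for every $\delta$. This set is closed. It is also a group, because pairs of matrices can be multiplied or swapped. If $A,B\in\mathcal S_L$, the Perron–Frobenius theorem gives, for large $k$,
$$
A^kB^{k+1}=e^{\pm\delta}\,\frac{\rho(B)}{\rho(A)}\,A^{k+1}B^k .
$$
Both products belong to $\mathcal S_{(2k+1)L}$, so the group contains the generators of $\Gamma$. $\square$

Fix $t\ne1$ with $\log t\in\Gamma$, and fix $0<\delta<|\log t|/3$. Take $A,B\in\mathcal S_{L_1}$ as in Lemma 6(iii). Let $\mathcal A$ and $\mathcal B$ be the sets of $(\delta,\varepsilon)$-linear blocks of length $L_1$ whose matrices are $e^{\pm\delta}A$ and $e^{\pm\delta}B$, respectively. These sets are disjoint, and both have positive probability if $\varepsilon$ is small enough. For $u\in\mathcal A$ and $v\in\mathcal B$,
$$
M_v=e^{\pm3\delta}tM_u,\qquad F_v(\mathbf w)=e^{\pm4\delta}tF_u(\mathbf w)\quad\text{whenever }|\mathbf w|\le\varepsilon. \tag{14}
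$$
By Lemma 6(i), we can choose $L_2$ so that the set $\mathcal C$ of blocks of length $L_2$ with a positive matrix of norm at most $\varepsilon$ has positive probability.

A *slot* consists of a *head* of length $L_1$ followed by a *tail* of length $L_2$. Put $L=L_1+L_2$. An *$\mathcal A$-slot* is a slot with head in $\mathcal A$ and tail in $\mathcal C$. We define *$\mathcal B$-slots* in the same way. The purpose of the tail is to ensure that the map of the head is evaluated at a vector of norm at most $\varepsilon$.

Divide a window of length $kL$ into $k$ slots. Let $A_h$ and $B_h$ be the events that slot $h$ is an $\mathcal A$-slot or a $\mathcal B$-slot, respectively. Set
$$
J_A=\sum_{h=1}^k\mathbf 1_{A_h},\qquad J_B=\sum_{h=1}^k\mathbf 1_{B_h},\qquad J=J_A+J_B,\qquad \pi=\frac{\mathbb P(\mathcal B)}{\mathbb P(\mathcal A)} .
$$
Call the window *balanced* if $J_A>0$ and $J_B=e^{\pm4\delta}\pi t^\beta J_A$.

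**Lemma 7.** *There are $c,C>0$, depending on the choices above, such that every window of length $kL$ in $(0,n]$ is balanced with $\mathbb P_n$-probability at least $1-Ce^{-ck}$.*

*Proof.* We first work under $\mathbb Q_{kL}$. Given all the other slots, $A_h$ has probability at least some $c_1>0$, by (9). By the first relation in (14), the conditional probability of $B_h$ is $e^{\pm3\delta}\pi t^\beta$ times that of $A_h$. Hence the partial sums of each of
$$
c_1-\mathbf 1_{A_h},\qquad \mathbf 1_{B_h}-e^{3\delta}\pi t^\beta\mathbf 1_{A_h},\qquad e^{-3\delta}\pi t^\beta\mathbf 1_{A_h}-\mathbf 1_{B_h}
$$
form a supermartingale with bounded increments.

Fix $\zeta>0$. By Azuma's inequality, all three sums over $h\le k$ are at most $\zeta k$, except on an event whose probability is exponentially small in $k$. For small $\zeta$, these bounds imply that $J_A\ge c_1k/2$ and that the window is balanced. Proposition 1, with $\eta$ small enough, transfers the exponential estimate to $\mathbb P_n$. $\square$

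### 3.2. Thinning the ancestral lines

Fix $n$, and put $\mathbf q_m=F_{m,n}(\mathbf s)$. Given the environment, the $a$-th entry of $\mathbf q_m$ is the probability that a type-$a$ individual of generation $m$ is an ancestor of the sample. For $t>0$, define
$$
U_m(t)=1-(\mathbf 1-t\mathbf q_m\wedge\mathbf 1)^{\mathbf Z_m}.
$$
This function is concave in $t$. By the branching property,
$$
U_m(t)=\mathbb E\big[1-(1-t)^{R_{m,n}}\,\big|\,\mathcal G_{m,m}\big],\qquad 0<t\le1, \tag{15}
$$
with the convention $0^0=1$.

**Proposition 2.** *Let $\log t\in\Gamma$ and $0\le i\le m\le j\le n$. As $\min(m-i,\,j-m)\to\infty$,*
$$
\frac{\mathbb E[H\,U_m(t)]}{\mathbb P(S_n)}-t^\beta\,\mathbb E_n[H]\longrightarrow0,
$$
*uniformly in the indices and in $\mathcal G_{i,j}$-measurable random variables $H$ with values in $[0,1]$.*

*Proof.* The case $t=1$ follows from (15), so assume $t\ne1$. Fix $\delta$ and construct slots as in Section 3.1. Consider a window $(i',j']\subset(i,j]$ of length $kL$, and write $(m_h,m_h+L]$ for its $h$-th slot. For $i'\le l\le j'$, equation (4) gives
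$$
\Psi_l(t):=\mathbb E[U_l(t)\mid\mathcal G_{i',i'}]=\Phi_l(t\mathbf q_l),\qquad\text{where}\quad \Phi_l(\mathbf w)=1-(\mathbf 1-F_{i',l}(\mathbf w))^{\mathbf Z_{i'}} .
$$
The variable $\Psi:=\Psi_l(1)=\mathbb P(S_n\mid\mathcal G_{i',i'})$ does not depend on $l$. The map $\Phi_l$ is non-decreasing and satisfies the scaling inequalities in (5). In particular, $\Psi_l(t)\le(t\vee1)\Psi$.

Moreover,
$$
\Psi_l(t)=\Phi_l\big(tF_{l+1}(\mathbf q_{l+1})\big),\qquad \Psi_{l+1}(t)=\Phi_l\big(F_{l+1}(t\mathbf q_{l+1})\big).
$$
By (5), $\Psi_l(t)$ is therefore non-decreasing in $l$ if $t<1$, and non-increasing in $l$ if $t>1$.

We now exchange the head of slot $h$. Fix the information in $\mathcal G_{i',j'}$ and the rest of the environment in the window, and suppose that the tail of slot $h$ lies in $\mathcal C$. Then $\mathbf w=\mathbf q_{m_h+L_1}$ does not depend on the head, and $|\mathbf w|\le\varepsilon$. For $u\in\mathcal A$ and $v\in\mathcal B$, relation (14) gives
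$$
\Phi_{m_h}\big(F_v(\mathbf w)\big)=e^{\pm4\delta}\,\Phi_{m_h}\big(tF_u(\mathbf w)\big).
$$
The left-hand side is the value of $\Psi$ when the head is $v$. The last factor on the right is the value of $\Psi_{m_h}(t)$ when the head is $u$. Neither $H$ nor $J$ changes when $u$ is replaced by $v$.

Under $\mathbb P$, the head is independent of everything that we have fixed. Integrating over $u$, over $v$ and over the remaining variables, we find
$$
\mathbb E\Big[\frac{H\Psi}{J};B_h\Big]=e^{\pm4\delta}\,\pi\,\mathbb E\Big[\frac{H\Psi_{m_h}(t)}{J};A_h\Big].
$$
Let $\overline\Psi$ be the average of $\Psi_{m_h}(t)$ over the $\mathcal A$-slots, with the convention $0/0=0$. Summing over $h$ gives
$$
\mathbb E\Big[H\Psi\,\frac{J_B}{J}\Big]=e^{\pm4\delta}\,\pi\,\mathbb E\Big[H\overline\Psi\,\frac{J_A}{J}\Big]. \tag{16}
$$

Let $D$ be the event that the window is balanced. On $D$,
$$
\frac{J_A}{J}=\frac{e^{\pm4\delta}}{1+\pi t^\beta},\qquad \frac{J_B}{J}=\frac{e^{\pm4\delta}\,\pi t^\beta}{1+\pi t^\beta}.
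$$
Lemma 7 gives $\mathbb E[\Psi;D^c]\le Ce^{-ck}\mathbb P(S_n)$. Up to the factor $t\vee1$, the same bound holds with $\overline\Psi$ or $\Psi_l(t)$ in place of $\Psi$. Hence (16) implies
$$
\bigg|\frac{\mathbb E[H\overline\Psi;D]}{\mathbb P(S_n)}-t^\beta\,\mathbb E_n[H]\bigg|\le(e^{12\delta}-1)t^\beta+Ce^{-ck}. \tag{17}
$$

Take $k=\lfloor\min(m-i,j-m)/L\rfloor$, and apply (17) to the two windows $(m-kL,m]$ and $(m,m+kL]$. If $t<1$, then on $D$ we have $\overline\Psi\le\Psi_m(t)$ for the first window and $\overline\Psi\ge\Psi_m(t)$ for the second. If $t>1$, both inequalities are reversed. For either window, $\mathbb E[H\Psi_m(t)]=\mathbb E[HU_m(t)]$. We conclude that
$$
\bigg|\frac{\mathbb E[HU_m(t)]}{\mathbb P(S_n)}-t^\beta\,\mathbb E_n[H]\bigg|\le(e^{12\delta}-1)t^\beta+Ce^{-ck}.
$$
The constants do not depend on $i,m,j,n$ or $H$. Let $k\to\infty$ and then $\delta\downarrow0$. $\square$

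Combining Proposition 2 with (15), we obtain, with the same uniformity,
$$
\mathbb E_n\big[H\big(1-(1-t)^{R_{m,n}}\big)\big]=t^\beta\,\mathbb E_n[H]+o(1),\qquad 0<t<1,\ \log t\in\Gamma. \tag{18}
$$

### 3.3. Proof of Theorem 1

By Lemma 6(ii), $\Gamma$ contains positive elements. Fix one of them, $x$, and put $p=e^{-x}$. We use (18) with $H=1$, $i=0$ and $j=n$. All error terms below tend to zero as $K\to\infty$, uniformly in $n\ge2K$.

The limit in (18) is the same for $m=K$ and for $m=n-K$. Since $R_{K,n}\le R_{n-K,n}$, for every fixed $y\ge1$ we have
$$
p(1-p)^{y-1}\,\mathbb P_n(R_{K,n}<R_{n-K,n}\le y)\le\mathbb E_n\big[(1-p)^{R_{K,n}}-(1-p)^{R_{n-K,n}}\big]=o(1).
$$
Next take $y=p^{-l}$ with $l\in\mathbb N$, and apply (18) with $t=p^l$. This gives
$$
(1-e^{-1})\,\mathbb P_n(R_{n-K,n}>y)\le p^{l\beta}+o(1).
$$
Letting $K\to\infty$ and then $l\to\infty$ proves (1).

For (2), put $m=n-K$, so that $\{\tau_n\ge n-K\}=\{R_{m,n}=1\}$ on $S_n$. By (15), the left derivative of $U_m$ at $1$ equals $\mathbb P(R_{m,n}=1\mid\mathcal G_{m,m})$. Concavity therefore gives
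$$
\frac{U_m(e^x)-U_m(1)}{e^x-1}\le\mathbb P(R_{m,n}=1\mid\mathcal G_{m,m})\le\frac{U_m(1)-U_m(e^{-x})}{1-e^{-x}} .
$$
Take expectations, divide by $\mathbb P(S_n)$, and apply Proposition 2 with $t=e^{\pm x}$. $\square$

### 3.4. Proof of Theorem 2

By (1), $R_{m,n}$ agrees with $R_{\lfloor(i+j)/2\rfloor,n}$ with $\mathbb P_n$-probability tending to one. We may therefore assume that $m=\lfloor(i+j)/2\rfloor$. Since $\Gamma=\mathbb R$, relation (18) then holds for every $t\in(0,1)$.

Take any sequence of indices with $j-i\to\infty$, and any corresponding $\mathcal G_{i,j}$-measurable variables $H\in[0,1]$. The numbers
$$
\Delta_k=\mathbb E_n[H;R_{m,n}=k]-\sigma_k\,\mathbb E_n[H]
$$
lie in $[-1,1]$, and (18) says that $\sum_{k\ge1}\Delta_ku^k\to0$ for every $u\in(0,1)$. Every coefficientwise subsequential limit thus defines a power series vanishing on $(0,1)$. Hence $\Delta_k\to0$ for each $k$.

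Write $p_k=\mathbb P_n(R_{m,n}=k\mid\mathcal G_{i,j})$. Choosing $H=\mathbf 1_{\{p_k<\sigma_k\}}$ gives $\mathbb E_n[(\sigma_k-p_k)^+]\to0$. Both $(p_k)$ and $(\sigma_k)$ are probability vectors, so
$$
\mathbb E_n\Big[\sum_k|p_k-\sigma_k|\Big]=2\sum_k\mathbb E_n[(\sigma_k-p_k)^+]\longrightarrow0
$$
by dominated convergence. This is (3).

The assertions about $\tau_n$ follow from $\sigma_1=\beta$, because on $S_n$ we have $\{\tau_n\ge n-K\}=\{R_{n-K,n}=1\}$ and $\{\tau_n<K\}=\{R_{K,n}\ge2\}$. $\square$

### 3.5. Proof of Corollary 1

Let $p$ be as in Section 3.3, and put $R=R_{\lfloor n/2\rfloor,n}$, so that $R\le N_n$. By (18), for every fixed $l\ge1$,
$$
p^{l\beta}+o(1)=\mathbb E_n[1-(1-p^l)^R]\le kp^l+\mathbb P_n(N_n\ge k).
$$
For large $l$ we have $p^{l\beta}>kp^l$, which gives the first claim in (i). A split of the sample genealogy in a generation in $[K,n-K)$ forces $R_{K,n}<R_{n-K,n}$. The second claim in (i) now follows from (1).

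For (ii), Lemma 5 gives, for $y\ge1$ and every small $\eta>0$,
$$
(1-e^{-1})\,\mathbb P_n(N_n\ge y)\le\frac{b_{n,n}(1/y)}{a_n}\le Cy^{-\beta+\eta}.
$$
Thus the moments of order $\theta<\beta$ are bounded. On the other hand,
$$
\sum_{l\ge1}p^{-l\beta}\big(1-(1-p^l)^R\big)\le\sum_{l\ge1}p^{-l\beta}\,(1\wedge p^lR)\le CR^\beta .
$$
By (18), the $\mathbb P_n$-expectation of each term on the left tends to one. Hence $\mathbb E_n[N_n^\beta]\ge\mathbb E_n[R^\beta]\to\infty$. $\square$
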